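\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\def\af{\mathfrak{a}}
\def\cf{\mathfrak{c}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\Zc{\mathcal{Z}}
\def\oline{\overline}

\title[Decay of matrix coefficients]
{A short proof of the decay of matrix coefficients on spaces of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
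\subjclass[2020]{22E46, 22F30, 43A85}
\keywords{Matrix coefficient, Harish-Chandra module, spherical space, fundamental solution}

\begin{document}

\begin{abstract}
Kr\"otz, Sayag and Schlichtkrull bounded the generalized matrix coefficients on
a reductive homogeneous space with an open orbit of a minimal parabolic subgroup.
We derive their bound from one differential identity and one convolution.
An elementary inequality then makes it uniform in the smooth vector,
with no further hypothesis on the space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive group and $V$ a Harish-Chandra module, with smooth
globalization $(\pi,V^\infty)$. A continuous linear form $\eta$ on $V^\infty$
which is invariant under a closed subgroup $H$ turns every vector $v$ into a
function on $Z=G/H$, the generalized matrix coefficient
$$m_{v,\eta}(g)=\eta(\pi(g)^{-1}v)\qquad(g\in G).$$
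This note is about the size of these functions at infinity.

Suppose that $H$ is reductive and that $Z$ is of {\it spherical type}, so that
$PH$ is open for a minimal parabolic subgroup $P=MAN$. The main theorem of
Kr\"otz, Sayag and Schlichtkrull \cite[Thm.~3.2]{KSS} says that for $v\in V$
\begin{equation}\label{I1}
|m_{v,\eta}(ka)|\le C\,\|\eta\|_{-s}\,a^{\Lambda_V}(1+\|\log a\|)^{d_V}
\qquad(k\in K,\ a\in\oline{A^+}).
\end{equation}
Here $K$ is maximal compact, $A^+$ is the chamber of $P$, $\|\cdot\|_{-s}$ is a
dual Sobolev norm, and $\Lambda_V$ and $d_V$ depend only on $V$. The constant $C$
depends on $v$ and $s$. Their second result \cite[Thm.~5.11]{KSS} replaces the
constant by a continuous norm of $v\in V^\infty$. It assumes that $Z$ is covered by
finitely many sets $K\oline{A^+_{P_i}}H$ with $P_iH$ open, and that $G$ has enough
finite dimensional $H$-spherical representations.

We give a short proof of both results. Theorem \ref{main} is (\ref{I1}), with the
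logarithmic exponent lowered to $d_V-r$, where $r$ is the number of simple roots.
Theorem \ref{uniform} is the uniform version, and it assumes only that $PH$ is open.

The idea is as follows. Take the simple roots as coordinates $t_1,\dots,t_r$ on
$\log A$, and cut off the matrix coefficient just outside the chamber. The resulting
function $f$ lies in a space of functions with a common exponential growth rate,
and this space is preserved by an operator
$$e^{t_1+\dots+t_r}\,p_1(\partial_1)\cdots p_r(\partial_r),$$
where the $p_j$ are polynomials read off from $V$. Taking a power of this operator,
one finds a constant coefficient operator $D$ such that $Df$ decays at any prescribed
exponential rate. Now $f$ is the convolution of $Df$ with the fundamental solution of
$D$. The latter is a product of elementary functions of one variable, and its size is
the asserted bound.

We turn to earlier work. The estimate for the group itself is Harish-Chandra's.
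Casselman and Mili\v ci\'c \cite{CM} derive it from systems with regular
singularities, and van den Ban \cite{Ban} treats symmetric spaces in the same way.
Closest to our argument is the proof of Wallach \cite[Thm.~4.3.5]{W1}, which
\cite{KSS} adapts. That proof improves a crude bound again and again. For each simple
root in turn it sets up a first order system, and it distinguishes whether the exponent
can be lowered by half of that root or has reached its final value. We keep two
ingredients from it: the use of the quotients $V/\nf_jV$, and the commutation rule
(\ref{commute}), which is the key step of \cite{KSS} and is reproved below. The systems,
the case distinction and the two nested inductions on estimates disappear. Iterating a
functional equation with shifted polynomials is Bernstein's device \cite{Be}.
See also \cite{BG} for a $D$-module treatment of the asymptotics of matrix coefficients.

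Bounds that are continuous in $v$ also have a history, and for Theorem \ref{uniform}
it is only the proof that we put forward. Wallach \cite[Sect.~15.2]{W2} obtains such
bounds for a class of functionals that includes Whittaker functionals, by successive
improvement of estimates; see also \cite{BanW}. In \cite{KSS} they come from weights
on $Z$ and the Casselman--Wallach theorem. In \cite[Sect.~6]{KKSS} and
\cite[Sect.~7]{KKS}, where exponents adapted to $Z$ are also considered, they rest
on comparison theorems for $\nf$-homology (for the present state of these see \cite{XY}).
Our proof needs none of these tools. It uses the Harish-Chandra homomorphism and
an inequality for first order operators.

\section{Spaces of spherical type and exponents}

\subsection{The space}
Let $G$ be a real reductive group as in \cite[Sect.~2.1]{W1}, with Cartan involution
$\theta$ and maximal compact subgroup $K=G^\theta$. Let $H$ be a closed
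$\theta$-stable subgroup. This covers the reductive subgroups of \cite{KSS}, where
$\theta$ is chosen to preserve $H$. Lie algebras are written in Gothic letters.

Let $P=MAN$ be a minimal parabolic subgroup, with $MA=P\cap\theta P$, positive roots
$\Sigma^+\subset\af^*$ and chamber $A^+$. We assume throughout that $PH$ is open,
that is, $\gf=\hf+\pf$. Applying $\theta$ and writing $\gf^0=\mf+\af$, we get
\begin{equation}\label{open}
\gf=\hf+\sum_{\beta\in\Sigma^+\cup\{0\}}\gf^{-\beta}.
\end{equation}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $H_1,\dots,H_r$ the dual basis of
$\af$. As in \cite{KSS}, this presupposes that the roots span $\af^*$; a split center
is added in Remark \ref{center}. For $t\in\R^r$ put
$$a_t=\exp(t_1H_1+\dots+t_rH_r),\qquad \sigma(t)=t_1+\dots+t_r,\qquad
\partial_j=\partial/\partial t_j.$$
The closed chamber corresponds to $[0,\infty)^r$. We shall work on the slightly larger
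set $T=[-1,\infty)^r$.

\subsection{Matrix coefficients}
Let $V\neq0$ be a Harish-Chandra module and $(\pi,E)$ any Banach representation with
$V$ as its module of $K$-finite vectors. Then $V$ is a dense subspace of the space
$E^\infty$ of smooth vectors. The topology of $E^\infty$ is given by the Sobolev norms
$$\|v\|_s=\sum_u\|uv\|\qquad(s=0,1,2,\dots),$$
where $u$ runs through the ordered monomials of degree $\le s$ in a basis of $\gf$.
We write $\|\eta\|_{-s}$ for the dual norm, and $E_{-s}^H$ for the space of
$H$-invariant linear forms on $E^\infty$ with $\|\eta\|_{-s}<\infty$.
By the Casselman--Wallach theorem $E^\infty$ is the space $V^\infty$ of the
introduction, but our arguments take place in $E^\infty$ and do not use this.

We fix $s$ from now on. The operator norm of $\pi(g)$ for $\|\cdot\|_s$ is locally
bounded and submultiplicative in $g$, so it grows at most exponentially on $A$.
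Since $\sum|t_j|\le\sigma(t)+2r$ on $T$, there are $C,R\ge0$ such that
\begin{equation}\label{crude}
|m_{v,\eta}(a_t)|\le C\,\|\eta\|_{-s}\|v\|_s\,e^{R\sigma(t)}
\qquad(t\in T,\ v\in E^\infty,\ \eta\in E^H_{-s}).
\end{equation}

\subsection{Exponents}
Let $\nf_j$ be the sum of the root spaces $\gf^\alpha$ with $\alpha(H_j)>0$.
We recall from \cite[4.3.1, 4.3.4]{W1} that $V/\nf_jV\ne0$, that $H_j$ satisfies a
polynomial equation on this quotient, and that its eigenvalues there are the numbers
$\lambda(H_j)$ with $\lambda$ an $\af$-weight of $V/\nf V$. Let $p_j$ be the minimal
polynomial of $-H_j$ on $V/\nf_jV$, so that
\begin{equation}\label{pj}
p_j(-H_j)V\subset\nf_jV.
\end{equation}
Let $\Lambda_j$ be the largest real part, and $d_j\ge1$ the largest multiplicity, of a
root of $p_j$. Put
$$\Lambda=(\Lambda_1,\dots,\Lambda_r),\qquad \Lambda_V=\sum_j\Lambda_j\alpha_j,\qquad
d_V=\sum_jd_j.$$
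Then $a_t^{\Lambda_V}=e^{\Lambda\cdot t}$. The form $\Lambda_V$ is that of
\cite[Sect.~3]{KSS}, and $d_V$ is the smallest value permitted by the definition
given there.

\section{Bounds for generalized matrix coefficients}

\begin{theorem}\label{main}
Assume that $PH$ is open. For every $v\in V$ and every $s$ there is a constant $C$ such
that
$$|m_{v,\eta}(ka)|\le C\,\|\eta\|_{-s}\,a^{\Lambda_V}(1+\|\log a\|)^{d_V-r}$$
for all $k\in K$, $a\in\oline{A^+}$ and $\eta\in E_{-s}^H$.
\end{theorem}

\subsection{A differential identity}
Let $\A$ be an algebra of linear maps $V\to V$ which contains $1$ and the operators
from $\gf$. For Theorem \ref{main} it will be the algebra $\End(V)$ of all linear maps;
a smaller algebra is used in Section \ref{sec uniform}. Put $x_j=e^{-t_j}$, and let
$\F_\A$ be the linear span of the functions
$$[c,S](t)=c(x_1,\dots,x_r)\,m_{Sv,\eta}(a_t)
\qquad\big(c\in C_c^\infty((-2,2)^r),\ S\in\A\big).$$
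These are smooth functions of $t\in\R^r$, supported in $T$. They depend on $v\in V$ and
$\eta\in E_{-s}^H$ as parameters, and identities in $\F_\A$ are meant to hold for all
values of the parameters. By (\ref{crude}), every $F=\sum_i[c_i,S_i]$ satisfies
\begin{equation}\label{growth}
|F(t)|\le C\,\|\eta\|_{-s}\sum_i\|S_iv\|_s\;e^{R\sigma(t)}
\end{equation}
with $C$ independent of $t$, $v$ and $\eta$. Note that $R$ is the same for all $F$.

\begin{lemma}\label{identity}
The space $\F_\A$ is stable under $\partial_1,\dots,\partial_r$. If $b_1,\dots,b_r$ are
polynomials with $b_j(-H_j)\in\nf_j\A$, then for every $n\ge1$ the operator
$$D_b=\prod_{j=1}^r b_j(\partial_j)\,b_j(\partial_j+1)\cdots b_j(\partial_j+n-1)$$
maps $\F_\A$ into $e^{-n\sigma}\F_\A$.
\end{lemma}

\begin{proof}
Write $\F=\F_\A$. It is stable under multiplication by $x_1,\dots,x_r$, and
$$\partial_j[c,S]=[c,-H_jS]-x_j\,[\partial c/\partial x_j,S].$$
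Hence $\partial_j$ preserves $\F$ and $x_j\F$, and
\begin{equation}\label{congruence}
b_j(\partial_j)[c,S]\equiv[c,b_j(-H_j)S]\mod x_j\F.
\end{equation}

Let $X\in\gf^\alpha\subset\nf_j$. By (\ref{open}) there are $Y_\beta\in\gf^{-\beta}$,
for $\beta\in\Sigma^+\cup\{0\}$, with $X-\sum Y_\beta\in\hf$. For $a\in A$ we then have
$$\Ad(a)^{-1}\Big(X-\sum_\beta a^{-\alpha-\beta}Y_\beta\Big)
=a^{-\alpha}\Big(X-\sum_\beta Y_\beta\Big)\in\hf.$$
As $\eta$ vanishes on $\hf E^\infty$, it follows that
\begin{equation}\label{commute}
m_{Xw,\eta}(a)=\sum_\beta a^{-\alpha-\beta}\,m_{Y_\beta w,\eta}(a)\qquad(w\in V).
\end{equation}
Each $a_t^{-\alpha-\beta}$ is a monomial in $x_1,\dots,x_r$ divisible by $x_j$.
Thus $[c,S']\in x_j\F$ for all $S'\in\nf_j\A$, and (\ref{congruence}) shows that
$e^{t_j}b_j(\partial_j)$ preserves $\F$. Therefore so does
$$\prod_j\big(e^{t_j}b_j(\partial_j)\big)^n=e^{n\sigma}D_b,$$
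where we have used $b_j(\partial_j)e^{lt_j}=e^{lt_j}b_j(\partial_j+l)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The translates $\pi(k)^{-1}v$ form a bounded set in a finite dimensional subspace of $V$,
so we may take $k=1$. Choose $c\in C_c^\infty((-2,2)^r)$ equal to $1$ on $[0,1]^r$, and
put $f=[c,1]$. Then $f(t)=m_{v,\eta}(a_t)$ on $[0,\infty)^r$.

By (\ref{pj}) and the choice of a basis of $V$ we have $p_j(-H_j)\in\nf_j\End(V)$.
So Lemma \ref{identity} applies with $\A=\End(V)$ and $b_j=p_j$. Fix $n\ge1$ with
\begin{equation}\label{n}
R-n\le\Lambda_j-1\qquad(j=1,\dots,r).
\end{equation}
By the lemma and (\ref{growth}), for every $F\in\F_{\End(V)}$ and $v\in V$ there is a
constant $C_{F,v}$ with
\begin{equation}\label{decay}
|D_pF(t)|\le C_{F,v}\,\|\eta\|_{-s}\,e^{\Lambda\cdot t-\sigma(t)}\qquad(t\in T).
\end{equation}

It remains to invert $D_p=\prod_jq_j(\partial_j)$, where
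$q_j(\xi)=\prod_{l=0}^{n-1}p_j(\xi+l)$. The roots of $q_j$ have real part at most
$\Lambda_j$. Equality occurs only in the factor $l=0$, hence with multiplicity at most
$d_j$. Let $\phi_j$ be the fundamental solution of $q_j(d/dy)$ supported in $[0,\infty)$.
On this half line it is the solution of $q_j(d/dy)\phi_j=0$ with initial data
$(0,\dots,0,1)$. It is therefore a linear combination of functions $y^ie^{\mu y}$, with
$\mu$ a root of multiplicity greater than $i$, and
$$|\phi_j(y)|\le C(1+y)^{d_j-1}e^{\Lambda_jy}\qquad(y\ge0).$$
The function $\Phi(t)=\prod_j\phi_j(t_j)$ satisfies $D_p\Phi=\delta_0$. Since $\Phi$ and
$f$ are both supported in $T$, they can be convolved, and
$$f=(D_p\Phi)*f=\Phi*D_pf.$$
In the integral $\int\Phi(t-\tau)D_pf(\tau)\,d\tau$ we have $0\le t_j-\tau_j\le1+t_j$.
Hence for $t\in[0,\infty)^r$
\begin{equation}\label{conv}
|m_{v,\eta}(a_t)|\le C\,e^{\Lambda\cdot t}\prod_j(1+t_j)^{d_j-1}
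\int_Te^{-\Lambda\cdot\tau}|D_pf(\tau)|\,d\tau,
\end{equation}
with $C$ independent of $v$ and $\eta$. By (\ref{decay}) the last integral is at most
$e^rC_{f,v}\|\eta\|_{-s}$. The theorem follows. \qed

\section{Uniform bounds}\label{sec uniform}

To make the estimate uniform in $v$ we have to bound the integral in (\ref{conv}) by a
Sobolev norm of $v$. The obstacle is that the linear maps supplied by (\ref{pj}) need not
be continuous. Let $\A_0$ be the image of the enveloping algebra $\U(\gf)$ in $\End(V)$.
We can work in $\A_0$ at the price of using polynomials with unwanted roots, and these
roots turn out to be harmless.

\subsection{Two lemmas}
The first lemma is the familiar argument behind the Casselman--Osborne lemma \cite{CO}.

\begin{lemma}\label{CO}
For each $j$ there is a monic polynomial $b_j$ with $b_j(-H_j)\in\nf_j\A_0$.
\end{lemma}

\begin{proof}
Let $\lf_j$ be the centralizer of $H_j$ in $\gf$, and let $\Zc(\cdot)$ denote the center
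of an enveloping algebra. We use the following standard consequence of Harish-Chandra's
isomorphism theorem. There is a homomorphism $\psi:\Zc(\gf)\to\Zc(\lf_j)$ with
$z-\psi(z)\in\nf_j\U(\gf)$ for all $z$, and $\Zc(\lf_j)$ is a finitely generated module
over its image.

The annihilator $I$ of $V$ in $\Zc(\gf)$ has finite codimension. Hence
$\psi(I)\Zc(\lf_j)$ has finite codimension in $\Zc(\lf_j)$, and it contains $b_j(-H_j)$
for some monic $b_j$. Finally, the elements of $\psi(I)\Zc(\lf_j)$ act on $V$ as elements
of $\nf_j\A_0$.
\end{proof}

The second lemma is the classical remark that a solution of known growth can be found
by integrating from infinity; compare \cite[Sect.~3]{KS}. For $\gamma\in\R^r$ and a
function $g$ on $\R^r$ put $|g|_\gamma=\sup_te^{-\gamma\cdot t}|g(t)|$.

\begin{lemma}\label{apriori}
Let $g\in C^1(\R^r)$ with $|g|_\gamma<\infty$, and let $\mu\in\C$ with
$\re\mu\ne\gamma_j$. Then
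$$|g|_\gamma\le|\re\mu-\gamma_j|^{-1}\,|(\partial_j-\mu)g|_\gamma.$$
\end{lemma}

\begin{proof}
Put $h=(\partial_j-\mu)g$. Let $e_j$ be the $j$-th unit vector and $\epsilon$ the sign of
$\re\mu-\gamma_j$. Since $|g|_\gamma<\infty$, the function $e^{-\mu y}g(t+ye_j)$ tends to
$0$ as $y\to\epsilon\infty$. Thus
$$g(t)=-\int_0^{\epsilon\infty}e^{-\mu y}h(t+ye_j)\,dy,$$
and the integrand is bounded by
$|h|_\gamma\,e^{\gamma\cdot t}e^{-|\re\mu-\gamma_j|\,|y|}$.
\end{proof}

\subsection{The uniform estimate}

\begin{theorem}\label{uniform}
Assume that $PH$ is open. For every $s$ there are $C>0$ and an integer $s'$ such that
$$|m_{v,\eta}(ka)|\le C\,\|\eta\|_{-s}\|v\|_{s'}\,a^{\Lambda_V}(1+\|\log a\|)^{d_V-r}$$
for all $k\in K$, $a\in\oline{A^+}$, $\eta\in E_{-s}^H$ and $v\in E^\infty$.
\end{theorem}

\begin{proof}
The action of $K$ is bounded in each Sobolev norm, and $V$ is dense in $E^\infty$.
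So we may assume $k=1$ and $v\in V$. Keep $f$, $n$ and $D_p$ from the proof of
Theorem \ref{main}, and form $D_b$ with the same $n$ and the polynomials of
Lemma \ref{CO}. Choose $\gamma_j\in(\Lambda_j-1,\Lambda_j)$ such that no $b_j(\xi+l)$ with
$0\le l<n$ has a root of real part $\gamma_j$.

Let $g=D_pf$. Every derivative of $g$ has the form $D_pF$ with $F\in\F_{\End(V)}$, so it
has finite norm $|\cdot|_\gamma$ by (\ref{decay}). We can therefore apply
Lemma \ref{apriori} to the linear factors of $D_b$, one after the other, and obtain
$$|g|_\gamma\le C\,|D_bg|_\gamma$$
with $C$ depending only on $D_b$ and $\gamma$.

On the other hand $f\in\F_{\A_0}$. Lemma \ref{identity} gives first $g\in\F_{\A_0}$ and
then
$$D_bg=e^{-n\sigma}\sum_i[c_i,u_i]$$
for finitely many $c_i$ and $u_i\in\U(\gf)$, which do not depend on $v$ or $\eta$.
With $s'=s+\max_i\deg u_i$, we infer from (\ref{growth}) and (\ref{n}) that
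$$|D_bg|_\gamma\le C\,\|\eta\|_{-s}\|v\|_{s'}.$$
Since $\gamma_j<\Lambda_j$ for all $j$, the integral in (\ref{conv}) is at most
$C|g|_\gamma$. Combining the three inequalities proves the theorem.
\end{proof}

\begin{rmk}\label{center}
If the roots do not span $\af^*$, write $\af=\af'\oplus\cf$ with $\af'=\af\cap[\gf,\gf]$
and $\cf$ central, and take the $H_j$ in $\af'$. The proofs apply unchanged to
$a\in\oline{A^+}\cap\exp\af'$. The algebra $\U(\cf)$ acts on $V$, and hence on $E^\infty$,
through a finite dimensional quotient. Consequently
$\pi(\exp Y)^{-1}=\sum_i\varphi_i(Y)u_i$ on $E^\infty$ for $Y\in\cf$, with fixed
$u_i\in\U(\cf)$ and exponential polynomials $\varphi_i$. Both theorems thus hold at
$a\exp Y$ with the additional factor $\sum_i|\varphi_i(Y)|$. If $\cf$ acts by a character
$\lambda$, this amounts to extending $\Lambda_V$ by $-\re\lambda$ on $\cf$.
\end{rmk}

\subsection{Strongly spherical spaces}
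In the terminology of \cite{KSS}, the space $Z$ is {\it strongly spherical} if for some
choice of $A$ one has
$$G=\bigcup_{i=1}^lK\oline{A^+_{P_i}}H,$$
where $P_1,\dots,P_l\supset A$ are minimal parabolic subgroups with $P_iH$ open.
Let $\Lambda_{i,V}$ be the exponent of $V$ relative to $P_i$. The integer $d_V$ is the
same for all $i$, because the $P_i$ are conjugate under $K$.

\begin{cor}\label{global}
Let $Z$ be strongly spherical, and let $\eta$ be a continuous $H$-invariant linear form on
$E^\infty$. There is a continuous norm $q$ on $E^\infty$ such that
$$|m_{v,\eta}(kah)|\le q(v)\,a^{\Lambda_{i,V}}(1+\|\log a\|)^{d_V-r}$$
for all $i$ and all $k\in K$, $a\in\oline{A^+_{P_i}}$, $h\in H$ and $v\in E^\infty$.
\end{cor}

\begin{proof}
Choose $s$ with $\eta\in E_{-s}^H$, apply Theorem \ref{uniform} to each $P_i$, and let $q$
be a large multiple of the strongest Sobolev norm that occurs.
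\end{proof}

This contains both parts of \cite[Thm.~5.11]{KSS}, without the hypothesis on finite
dimensional spherical representations. Symmetric spaces are strongly spherical, so it
contains \cite[Thm.~5.8]{KSS} as well.

\begin{thebibliography}{99}

\bibitem{Ban} E.~P. van den Ban, {\it Asymptotic behaviour of matrix coefficients related
to reductive symmetric spaces}, Indag. Math. {\bf 49} (1987), 225--249.

\bibitem{BanW} E.~P. van den Ban, {\it Uniform temperedness of Whittaker integrals for a
real reductive group}, arXiv:2304.11044.

\bibitem{BG} D. Ben-Zvi and I. Ganev, {\it Wonderful asymptotics of matrix coefficient
$D$-modules}, arXiv:1901.01226.

\bibitem{Be} J.~N. Bernstein, {\it The analytic continuation of generalized functions with
respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.

\bibitem{CM} W. Casselman and D. Mili\v ci\'c, {\it Asymptotic behavior of matrix
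coefficients of admissible representations}, Duke Math. J. {\bf 49} (1982), 869--930.

\bibitem{CO} W. Casselman and M.~S. Osborne, {\it The restriction of admissible
representations to $\nf$}, Math. Ann. {\bf 233} (1978), 193--198.

\bibitem{KKSS} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Volume growth,
temperedness and integrability of matrix coefficients on a real spherical space},
arXiv:1407.8006.

\bibitem{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, {\it The tempered spectrum of a
real spherical space}, arXiv:1509.03429.

\bibitem{KSS} B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Decay of matrix coefficients
on reductive homogeneous spaces of spherical type}, Math. Z. {\bf 278} (2014), 229--249;
arXiv:1211.2943.

\bibitem{KS} B. Kr\"otz and H. Schlichtkrull, {\it Multiplicity bounds and the
subrepresentation theorem for real spherical spaces}, arXiv:1309.0930.

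\bibitem{W1} N.~R. Wallach, {\it Real Reductive Groups I}, Academic Press, 1988.

\bibitem{W2} N.~R. Wallach, {\it Real Reductive Groups II}, Academic Press, 1992.

\bibitem{XY} J. Xiao and J. Yu, {\it A proof of Casselman's comparison conjecture},
arXiv:2611.25367.

\end{thebibliography}

\end{document}
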